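\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\avg}{\operatorname*{avg}}

\title{Variance asymptotics and a central limit theorem for nodal intersections of arithmetic random waves with an arbitrary segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cZ$ be the number of zeros, on a straight segment, of a Gaussian eigenfunction of the two-dimensional torus with eigenvalue $4\pi^2m$ and multiplicity $N$. Maffucci proved $\Var\cZ\ll m/N$ for rational slopes. For other slopes he obtained this bound for most $m$, and for all $m$ under a conjecture on lattice points in short arcs. We prove it unconditionally and uniformly in the slope. We also obtain an asymptotic formula for the variance and a central limit theorem, both with power savings in $N$. They hold for every direction and every sequence of energies with $N\to\infty$, including those along which the leading coefficient tends to zero.
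\end{abstract}

\section{Introduction}

Identify $\R^2$ with $\mathbb C$ and write $e(t)=e^{2\pi it}$. Let $\mathcal S$ be the set of positive integers that are sums of two squares. For $m\in\mathcal S$ put
\[
\cE=\cE_m=\{\mu\in\Z[i]:|\mu|^2=m\},\qquad N=|\cE|,\qquad R=\sqrt m .
\]
The arithmetic random wave on $\mathbb T^2=\R^2/\Z^2$ is
\[
F(x)=N^{-1/2}\sum_{\mu\in\cE}a_\mu e(\langle\mu,x\rangle),
\]
where the $a_\mu$ are standard complex Gaussians, independent except that $a_{-\mu}=\overline{a_\mu}$. Given $L>0$ and a unit vector $\alpha$, let
\[
\cZ=\#\{t\in[0,L]:F(t\alpha)=0\}.
\]
By stationarity the starting point of the segment is irrelevant. One has $\E\cZ=\sqrt{2m}\,L$ \cite{RW}.

\subsection{Previous results}

For curves of nowhere vanishing curvature, Rudnick and Wigman \cite{RW} (see also \cite{RWY}) evaluated the variance up to $O(m/N^{3/2})$. Rossi and Wigman \cite{RoW} proved a central limit theorem when the coefficient of $m/N$ stays away from zero. For ``static'' curves, where this coefficient vanishes, they found non-Gaussian limits under a separation hypothesis on $\cE$. These theorems exclude segments.

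For segments, the best results I know of are those of Maffucci \cite{M}. As $N\to\infty$:
\begin{enumerate}
\item $\Var\cZ\ll_\alpha m/N$ if the slope is rational;
\item $\Var\cZ\ll m(\log m/N)^{4/5}$ for every slope;
\item $\Var\cZ\ll m/N$ for every slope, along a density one set of $m$ for which $\cE$ is well separated;
\item $\Var\cZ\ll m/N$ for every slope and all $m$, assuming that for some $\epsilon>0$ arcs of length $R^{1/2+\epsilon}$ contain $O(1)$ lattice points.
\end{enumerate}
The last hypothesis is open even for $\epsilon=0$ (see \cite{ZZ}). The second bound is trivial when $N\ll\log m$, for example when $m=5^k$. I know of no earlier variance asymptotic or limit law for a fixed segment, even one of rational slope.

\subsection{New results}

Write $\mu\bar\alpha=Re^{i\theta_\mu}$ and put
\[
\lambda_\mu=\langle\mu,\alpha\rangle=R\cos\theta_\mu,\qquad c_\mu=\cos2\theta_\mu,\qquad
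W(y)=\Big(\frac{\sin\pi Ly}{\pi Ly}\Big)^2,\quad W(0)=1.
\]
Define
\begin{equation}\label{defs}
\kappa=\frac1N\sum_{\mu}c_\mu^2,\qquad
\varrho=\frac1{\kappa N}\sum_{\mu\ne\mu'}\Big(\frac{c_\mu+c_{\mu'}}2\Big)^2W(\lambda_\mu-\lambda_{\mu'}).
\end{equation}

\begin{thm}\label{main}
For each $L>0$ there is $N_0$ such that the following holds for every unit vector $\alpha$ and every $m$ with $N\ge N_0$. We have $\kappa>0$ and
\begin{equation}\label{var}
\Var\cZ=\big(1+\varrho+O(N^{-1/14})\big)\,\kappa L^2\frac mN,
\qquad 0\le\varrho\le1+O(N^{-1/9}).
\end{equation}
Moreover,
\begin{equation}\label{clt}
\sup_{y\in\R}\left|\mathbb P\Big(\frac{\cZ-\E\cZ}{\sqrt{\Var\cZ}}\le y\Big)-\int_{-\infty}^y\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt\right|\ll N^{-1/40}.
\end{equation}
The implied constants depend only on $L$.
\end{thm}

Since $\kappa\le1$, we get, unconditionally and uniformly in the direction,
\[
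\Var\cZ\le(2+o(1))L^2\,m/N\qquad(N\to\infty).
\]
This contains all four bounds above.

If $\alpha=e^{i\phi}$, then
\[
\kappa=\tfrac12\big(1+\widehat\nu_m(4)\cos4\phi\big),\qquad \widehat\nu_m(4)=\frac1N\sum_\mu(\mu/R)^4\in[-1,1].
\]
So $\Var\cZ\asymp_\alpha m/N$ for every direction other than the axes and diagonals. In those exceptional directions $\kappa$ can tend to zero. This happens, for instance, for a diagonal segment along Cilleruelo's sequences \cite{C}. Theorem \ref{main} still gives the asymptotic variance there, and the limit is still Gaussian.

The number $\varrho$ measures how nearly $\cE$ is symmetric under reflection in the line $\R\alpha$. The next theorem evaluates it, and shows that both ends of its range occur.

\begin{thm}\label{second}
Fix $L>0$.
\begin{enumerate}
\item[(a)] Let $\alpha=v_0/|v_0|$, where $v_0\in\Z[i]$ has coprime coordinates. Put $v_1=v_0$ if $|v_0|^2$ is odd, and $v_1=v_0/(1+i)$ otherwise. Then, for $N\ge N_0$,
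\[
\Var\cZ=\big(1+O_\alpha(N^{-1/14})\big)\frac{L^2m}{N^2}\Big(\sum_{\mu\in\cE}c_\mu^2+\sum_{\mu\in\cE,\ v_1\mid\mu}c_\mu^2\Big).
\]
In particular, $\Var\cZ\sim2\kappa L^2m/N$ for the axes and diagonals.
\item[(b)] For every $\alpha$ of irrational slope, $\Var\cZ\sim L^2m/(2N)$ along a subset of $\mathcal S$ of relative density one.
\item[(c)] For each $\alpha$ in a dense $G_\delta$ set of directions of irrational slope, there is a sequence with $N\to\infty$ along which $\Var\cZ\sim2\kappa L^2m/N$.
\end{enumerate}
\end{thm}

\subsection{Method and conventions}

Section 2 counts pairs of close frequencies $\lambda_\mu$, with bounds in terms of $N$ alone. Section 3 proves a power saving for the fourth moment of the covariance along the segment. It uses the multiplicative structure of $\cE$ to pass from the segment to the whole torus. Section 4 writes $\cZ$ as a winding number. This extracts a factor $\sqrt\kappa$ from the entire fluctuation, which is why no lower bound on $\kappa$ has to be assumed.

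The general plan, to show that the second Wiener chaos dominates, follows \cite{RoW}. The division into good and bad squares follows \cite{RW}. Winding numbers of Gaussian processes are studied in \cite{BF}. The role of the combination $r+r''$ of the normalised covariance $r$, which appears below through $f+f''$, was made clear in \cite{ABF}. Other borrowed ideas are credited where they are used.

Throughout, $N$ is large in terms of $L$, and implied constants may depend on $L$. We write $\avg$ for a uniform average, $\tau$ for the divisor function, and
\[
\ell=\log N,\qquad \delta=\sqrt\kappa,\qquad \Delta=\max_\mu|c_\mu|.
\]
Note that $c_{-\mu}=c_\mu$ and $c_{i\mu}=-c_\mu$, so $\avg c_\mu=0$.

\section{Lattice points}

Let $m_1=\prod p^{n_p}$ be the part of $m$ composed of primes $p\equiv1\pmod4$, and let $h$ be the number of these primes. Write $p=\pi_p\bar\pi_p$. For a fixed $\mu_0\in\Z[i]$, the points of $\cE$ are given uniquely by
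\begin{equation}\label{param}
\mu=i^k\mu_0\prod_{p\mid m_1}\pi_p^{j_p}\bar\pi_p^{\,n_p-j_p},\qquad 0\le k\le3,\quad 0\le j_p\le n_p.
\end{equation}
Thus $N=4\tau(m_1)$ and $h\ll\ell$.

\subsection{Short arcs}

The first lemma combines the divisibility argument of Cilleruelo and C\'ordoba \cite{CC} with Rankin's bound for mutually obtuse vectors. It replaces the bound $O(\log m)$ of \cite[Lemma 2.1]{BR} by $O(\log N)$.

\begin{lemma}\label{arc}
A subset of $\cE$ of diameter less than $m^{1/4}$ has at most $h+1$ elements. Consequently, for every interval $I$ of length $1$, there are $O(\ell)$ points $\mu$ with $\lambda_\mu\in I$.
\end{lemma}

\begin{proof}
Two distinct points $\mu,\mu'$ of the subset have a common divisor of norm $m\prod p^{-|j_p-j'_p|}$. This norm is at most $|\mu-\mu'|^2<m^{1/2}$. Hence
\[
\sum_p|j_p-j'_p|\log p>\tfrac12\log m\ge\tfrac12\sum_pn_p\log p.
\]
Put $V_\mu=\big(\sqrt{n_p\log p}\,(1-2j_p/n_p)\big)_p\in\R^h$. For $s,t\in[0,1]$ we have $(1-2s)(1-2t)\le1-2|s-t|$. Therefore
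\[
\langle V_\mu,V_{\mu'}\rangle\le\sum_p(n_p-2|j_p-j_p'|)\log p<0.
\]
At most $h+1$ vectors in $\R^h$ can have pairwise negative inner products. For the last assertion, a strip of width $1$ meets the circle in at most two arcs, each of length $O(m^{1/4})$.
\end{proof}

Majorise the indicator of $[-L,L]$ by a Fej\'er kernel, whose Fourier transform is bounded and compactly supported. Expanding the square and applying Lemma \ref{arc} gives, for all complex $b_\mu$,
\begin{equation}\label{L2}
\int_{-L}^L\Big|\sum_\mu b_\mu e(t\lambda_\mu)\Big|^2dt\ll\ell\sum_\mu|b_\mu|^2 .
\end{equation}
By duality, for $\varphi\in L^2[-L,L]$,
\begin{equation}\label{dual}
\sum_\mu\Big|\int_{-L}^L\varphi(t)e(t\lambda_\mu)\,dt\Big|^2\ll\ell\,\|\varphi\|_2^2.
\end{equation}

\begin{lemma}\label{cover}
\begin{enumerate}
\item[(i)] For every $d\mid m_1$, an arc of angle $\eta$ contains $O\big((1+\eta\sqrt d)N/\sqrt{\tau(d)}\big)$ points of $\cE$.
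\item[(ii)] For $1\le K\le N/4$ there are $d\mid m_1$ and $A\subset\cE_{m/d}$, with $|\cE_d|\asymp K$ and $|A|\asymp N/K$, such that every $\mu\in\cE$ has one or two representations $\mu=\nu w$ with $\nu\in A$, $w\in\cE_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\prod p^{k_p}$. Cover $\{0,\dots,n_p\}$ by $\lceil(n_p+1)/(k_p+1)\rceil$ translates of $\{0,\dots,k_p\}$ contained in it. We can do this so that each point is covered at most twice, and exactly once if $k_p\in\{0,n_p\}$. By \eqref{param} we obtain $A\subset\cE_{m/d}$ with
\[
A\cdot\cE_d=\cE,\qquad |A|=\prod_p\Big\lceil\frac{n_p+1}{k_p+1}\Big\rceil .
\]

For integers $1\le k\le n$ we have $\lceil n/k\rceil\le n/\sqrt k$. This is clear if $n=k$. If $n>k$, it follows from $(n+k-1)/k\le2n/(k+1)$. Hence $|A|\le N/\sqrt{\tau(d)}$. The points of each set $\nu\cE_d$ are separated by angles of at least $d^{-1/2}$, which proves (i).

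For (ii), build $d$ one prime factor at a time, exhausting each prime before starting the next. Each step at most doubles $\tau(d)$. Stop as soon as $\tau(d)\ge K$. Then $\tau(d)\le2K$, and $k_p\in\{0,n_p\}$ for all but at most one $p$.
\end{proof}

\subsection{Close frequencies}

We parametrise a pair of lattice points by its chord. Related parametrisations are used in \cite{BR,GW}. For $\mu\ne\mu'$ write $\mu-\mu'=ibv$, where $b\ge1$ is an integer and $v\in\Z[i]$ is primitive, meaning that its coordinates are coprime. Since $\mu+\mu'$ is orthogonal to $\mu-\mu'$, it equals $av$ with $a\in\Z$. Put $y(v)=|\operatorname{Im}(v\bar\alpha)|$. Then
\begin{equation}\label{chord}
\begin{gathered}
2\mu=v(a+ib),\qquad 2\mu'=v(a-ib),\\
4m=|v|^2(a^2+b^2),\qquad |\lambda_\mu-\lambda_{\mu'}|=b\,y(v).
\end{gathered}
\end{equation}
As $v$ is primitive, $|v|^2\in\{d,2d\}$ for some $d\mid m_1$.

Let $\mathcal P$ be the set of pairs $\mu\ne\mu'$ with $\theta_\mu,\theta_{\mu'}\in[0,\pi)$. Let $\mathcal P'$ be the set of all pairs with $\lambda_\mu\ne\lambda_{\mu'}$.

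\begin{lemma}\label{pairs}
Uniformly in $\alpha$,
\[
\sum_{\mathcal P}W(\lambda_\mu-\lambda_{\mu'})\ll N^{7/8}\ell^2 .
\]
If $\alpha$ is proportional to an integer vector, the same bound holds for $\mathcal P'$, with a constant depending on $\alpha$.
\end{lemma}

\begin{proof}
We show that, for $H\ge1$, the number of pairs in question with $|\lambda_\mu-\lambda_{\mu'}|\le H$ is
\begin{equation}\label{count}
O(H^2N^{7/8}\ell).
\end{equation}
Since $W(y)\ll\min(1,y^{-2})$, the lemma then follows by summing over dyadic $H\le2N$. The pairs with difference greater than $N$ contribute $O(1)$.

Call $d\mid m_1$ \emph{poor} if $\tau(d)<N^{1/4}$, and \emph{rich} otherwise. We have $\sum_{k\le n}k^{-2}\le n^{1/3}$ for all $n$: check $n\le4$ directly, and use $\pi^2/6<5^{1/3}$. So the number of poor divisors is at most
\[
N^{1/2}\sum_{d\mid m_1}\tau(d)^{-2}\le N^{1/2}\prod_p(n_p+1)^{1/3}\le N^{5/6}.
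\]
The divisor $m_1$ is rich. Let $d_0$ be the least rich divisor. By Lemma \ref{cover}(i), only $O(HN^{7/8})$ points satisfy
\begin{equation}\label{cap}
|\sin\theta_\mu|\ll H/\sqrt{d_0}.
\end{equation}
By Lemma \ref{arc} each of them has $O(H\ell)$ partners $\mu'$. So the pairs satisfying \eqref{cap} are within the bound \eqref{count}.

In every pair being counted, $y(v)\le H$. For a given $d$, this confines $v$ to at most four circular arcs of total length $O(H)$. So there are $O(H)$ choices of $v$.

\emph{Pairs in $\mathcal P$.} Put $\psi=(\theta_\mu+\theta_{\mu'})/2$ and $\beta=|\theta_\mu-\theta_{\mu'}|/2$. Then $\beta\le\min(\psi,\pi-\psi)$, so $\sin\beta\le\sin\psi$. Also
\[
|\lambda_\mu-\lambda_{\mu'}|=2R\sin\psi\sin\beta,\qquad |a||v|=2R\cos\beta,\qquad y(v)=|v|\sin\psi .
\]
It follows that $0\le2R-|a||v|\le2R\sin^2\beta\le H$. Given $v$, there are therefore $O(H)$ choices of $a$, and then $b$ is determined. So poor $d$ account for $O(H^2N^{5/6})$ pairs. If $d$ is rich, then $|v|\ge\sqrt{d_0}$ and
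\[
\sin\theta_\mu\le\sin\psi+\sin\beta\le2H/\sqrt{d_0},
\]
which is \eqref{cap}.

\emph{Pairs in $\mathcal P'$, for a rational direction.} Here $y(v)\ne0$, so $y(v)\gg_\alpha1$ and $b\ll_\alpha H$. As $v$ and $b$ determine $|a|$, each $d$ accounts for $O_\alpha(H^2)$ pairs. Those $d$ for which $d$ or $m_1/d$ is poor give $O_\alpha(H^2N^{5/6})$ pairs. For the other $d$, both $|v|^2$ and $a^2+b^2$ are at least $d_0$. Then
\[
|\sin\theta_\mu|\le\frac{y(v)}{|v|}+\frac b{|a+ib|}\ll_\alpha\frac H{\sqrt{d_0}},
\]
which is again \eqref{cap}.
\end{proof}

\subsection{The weights $c_\mu$}

\begin{lemma}\label{weights}
We have $\Delta\ll\delta\ell$ and $\kappa m\gg N^2$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the distance to the nearest integer. Choose $y_p\in[-\frac12,\frac12]$ congruent to $\frac4\pi\arg\pi_p$ modulo $1$. By \eqref{param}, for some $x_0$ independent of $\mu$,
\begin{equation}\label{cform}
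|c_\mu|\asymp\Big\|\frac{2\theta_\mu}\pi-\frac12\Big\|=\Big\|x_0+\sum_pj_py_p\Big\|.
\end{equation}
Choose $\mu$ uniformly and resample only the coordinate $j_p$. The triangle inequality gives
\[
\avg_{0\le j,j'\le n_p}\|(j-j')y_p\|^2\ll\delta^2.
\]

For $n\ge1$ and $|y|\le\frac12$ we have
\[
\avg_{0\le j,j'\le n}\|(j-j')y\|^2\asymp1-\Big(\frac{\sin\pi(n+1)y}{(n+1)\sin\pi y}\Big)^2\gg\min(1,n^2y^2).
\]
Indeed, for $|y|\le1/(2n)$ the left side equals $n(n+2)y^2/6$. The remaining range follows because the squared quotient decreases on $[0,1/(n+1)]$ and is at most $1/4$ on $[1/(n+1),1/2]$. Therefore
\begin{equation}\label{yp}
\min(1,n_p|y_p|)\ll\delta\qquad\text{for all }p\mid m_1.
\end{equation}

If $\delta$ exceeds a small absolute constant, $\Delta\ll\delta\ell$ is trivial. Otherwise \eqref{yp} gives $\sum_pn_p|y_p|\ll h\delta$. Some $\mu$ has $|c_\mu|\le\delta$, so \eqref{cform} gives $\Delta\ll\delta\ell$.

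Since $\pi_p^4$ is not real, $|\sin\pi y_p|=|\operatorname{Im}\pi_p^4|/p^2\ge p^{-2}$. Hence $\delta\gg p^{-2}$ by \eqref{yp}. For $N\ge2^{10}$ we have $\sum n_p\ge8$, so the least $p$ is at most $m^{1/8}$. Thus $\kappa m\gg m^{1/2}\gg N^2$, by the divisor bound.
\end{proof}

\begin{lemma}\label{rho}
We have $0\le\varrho\le1+O(N^{-1/8}\ell^4)$.
\end{lemma}

\begin{proof}
The lower bound is clear. Since $c_\mu=2\lambda_\mu^2/m-1$, we have $|c_\mu-c_{\mu'}|\le4|\lambda_\mu-\lambda_{\mu'}|/R$. Hence $(c_\mu-c_{\mu'})^2W(\lambda_\mu-\lambda_{\mu'})\ll1/m$, and
\[
\kappa N(1+\varrho)=\sum_{\mu,\mu'}c_\mu c_{\mu'}W(\lambda_\mu-\lambda_{\mu'})+O(N^2/m).
\]
The kernel $W$ is positive semidefinite, being the Fourier transform of a triangle function. Let $\cE^+=\{\mu:\theta_\mu\in[0,\pi)\}$, so that $\cE=\cE^+\sqcup(-\cE^+)$. The two halves give the same value of the quadratic form. By Cauchy--Schwarz and Lemma \ref{pairs}, the last sum is at most
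\[
4\sum_{\mu,\mu'\in\cE^+}c_\mu c_{\mu'}W(\lambda_\mu-\lambda_{\mu'})=2\kappa N+O(\Delta^2N^{7/8}\ell^2).
\]
Divide by $\kappa N$ and apply Lemma \ref{weights}.
\end{proof}

\section{The fourth moment along a segment}

\begin{prop}\label{L4}
If $|b_\mu|\le1$ for all $\mu$, then, uniformly in $\alpha$,
\[
\int_{-L}^L\Big|\frac1N\sum_\mu b_\mu e(t\lambda_\mu)\Big|^4dt\ll N^{-14/13}\ell .
\]
\end{prop}

What matters is that the exponent exceeds $1$. The input is the sixth moment bound of Bombieri and Bourgain \cite{BB}. We need it for subsets of a circle, so we recall the proof. Sharper bounds have appeared recently (see \cite{XZ} and its references), but this one suffices.

\begin{lemma}\label{six}
Let $A\subset\Z^2$ be a set of $n$ points on a circle centred at $0$, and let $g(x)=\sum_{\nu\in A}e(\langle\nu,x\rangle)$. Then $\int_{\mathbb T^2}|g|^6\ll n^{7/2}$.
\end{lemma}

\begin{proof}
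The integral equals $\sum_zr(z)^2$, where $r(z)$ counts the triples in $A^3$ with sum $z$. A nonzero point has at most two representations as $\nu_1+\nu_2$, so $r(z)\le3n$.

Let $P_k=\{z:r(z)\ge k\}$. At most $n^2$ triples have $\nu_1+\nu_2=0$. Every other triple with sum $z\in P_k$ gives an incidence between the point $\nu_1+\nu_2$ and the translate of the circle centred at $z$. Each incidence arises at most twice. By \cite{SST}, there are $O((XY)^{2/3}+X+Y)$ incidences between $X$ points and $Y$ congruent circles. Hence
\[
k|P_k|\ll(n^2|P_k|)^{2/3}+n^2+|P_k|.
\]
This gives $|P_k|\ll n^4/k^3$ for $C\le k\le3n$, where $C$ is an absolute constant. Summing over dyadic $k\ge C\sqrt n$ contributes $O(n^{7/2})$. The smaller values of $r(z)$ contribute $O(\sqrt n\cdot n^3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{L4}]
Take $K=N^{1/13}$, and take $d$ and $A$ from Lemma \ref{cover}(ii). Let $g$ be as in Lemma \ref{six}, and put
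\[
G(t)=\frac1N\sum_{\nu\in A}\sum_{w\in\cE_d}e(t\lambda_{\nu w}).
\]
Each $\mu$ occurs here once or twice, so $|G|\le2$.

\emph{Step 1: it suffices to bound $\int_{-L}^L|G|^4$.} The function $(1-|t|/L)_+$ has nonnegative Fourier transform. Integrate against it and expand the fourth power. This bounds the integral in the proposition, restricted to $[-L/2,L/2]$, by $2\int_{-L}^L|G|^4$. Translating the interval changes only the phases of the $b_\mu$, and two translates cover $[-L,L]$.

\emph{Step 2: passing to the torus.} Let $w,w'\in\cE_d$ with $w'\ne\pm w$. We claim that
\begin{equation}\label{par}
\int_{-L}^L\int_{-L}^L|g(t\alpha\bar w-t'\alpha\bar w')|^6\,dt\,dt'\ll(N/K)^{7/2}.
\end{equation}
The argument of $g$ ranges over a rhombus $\Pi$ centred at $0$. Its inradius is
\[
L|w|\,|\sin\angle(w,w')|=L\,\frac{|w-w'|\,|w+w'|}{2|w|}\ge\frac L{\sqrt2},
\]
because one of $|w\pm w'|$ is at least $\sqrt2|w|$ and the other is at least $1$. So all unit lattice squares meeting $\Pi$ lie in $(1+2/L)\Pi$. By periodicity, the average of $|g|^6$ over $\Pi$ is $O(\int_{\mathbb T^2}|g|^6)$. Lemma \ref{six} now gives \eqref{par}.

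\emph{Step 3: large values.} We use duality in the manner of Hal\'asz and Montgomery. For $s>0$ put
\[
U=\{t\in[-L,L]:|G(t)|\ge s\},\qquad \varphi=\mathbf 1_U\,\overline G/|G|,\qquad \Phi(\lambda)=\int\varphi(t)e(t\lambda)\,dt.
\]
Then $sN|U|\le\sum_\nu|\sum_w\Phi(\lambda_{\nu w})|$. By Cauchy--Schwarz,
\[
s^2N^2|U|^2\le|A|\sum_{w,w'}\sum_\nu\Phi(\lambda_{\nu w})\overline{\Phi(\lambda_{\nu w'})}.
\]
By \eqref{dual}, the terms with $w'=\pm w$ contribute $O(\ell|U|)$ to the triple sum. For any other pair, since $\lambda_{\nu w}=\langle\nu,\alpha\bar w\rangle$, the sum over $\nu$ equals
\[
\iint\varphi(t)\overline{\varphi(t')}\,g(t\alpha\bar w-t'\alpha\bar w')\,dt\,dt'.
\]
By H\"older's inequality and \eqref{par}, this is $O(|U|^{5/3}(N/K)^{7/12})$. Thus
\[
s^2N^2|U|^2\ll\frac NK\Big(\ell|U|+K^2|U|^{5/3}(N/K)^{7/12}\Big),
\]
and so
\begin{equation}\label{large}
|U|\ll\frac\ell{s^2NK}+s^{-6}\Big(\frac KN\Big)^{5/4}=s^{-2}N^{-14/13}\ell+s^{-6}N^{-15/13}.
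\end{equation}

Put $s_0=N^{-1/26}$. By \eqref{L2}, the set where $|G|<s_0$ contributes $O(s_0^2\ell/N)=O(N^{-14/13}\ell)$ to $\int|G|^4$. For the rest, multiply \eqref{large} by $s^4$ and sum over $s=2^js_0\le2$ with $j\ge0$. The result is $O(N^{-14/13}\ell+s_0^{-2}N^{-15/13})=O(N^{-14/13}\ell)$.
\end{proof}

\section{Reduction to a quadratic form}

Put $T=\pi\sqrt{2m}\,L$ and $\omega_\mu=\sqrt2\cos\theta_\mu$, so that $\omega_\mu^2=1+c_\mu$. Then $\cZ$ is the number of zeros in $[0,T]$ of
\[
f(x)=F\Big(\frac{x\alpha}{\pi\sqrt{2m}}\Big)=N^{-1/2}\sum_\mu a_\mu e^{i\omega_\mu x}.
\]
Let $u=f+f''$ and $\xi=(f,f',u/\delta)$. The covariance matrix $C(x)=\E[\xi(x)\xi(0)^{\mathsf T}]$ has entries
\begin{equation}\label{cov}
C_{jk}(x)=\avg_\mu q_j(\mu)\overline{q_k(\mu)}e^{i\omega_\mu x},\qquad (q_1,q_2,q_3)=(1,\ i\omega_\mu,\ -c_\mu/\delta).
\end{equation}
From $\avg c_\mu=0$ and the symmetry $\mu\mapsto-\mu$ we get $C(0)=I$. So each $\xi(x)$ is a standard Gaussian vector in $\R^3$.

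Define
\[
\Psi(z_1,z_2,z_3)=z_1z_3\Big(\frac1{z_1^2+z_2^2}-\frac12\Big),\qquad
Y=\int_0^T\Psi(\xi(x))\,dx,\qquad Q=-\frac1{2\pi}\int_0^Tfu\,dx .
\]
With respect to standard Gaussian measure, $\Psi\in L^p$ for all $p<2$, and
\begin{equation}\label{orth}
\E[\Psi(\xi(x))P(\xi(x))]=0\qquad\text{for every polynomial $P$ of degree at most $3$.}
\end{equation}
Indeed, by parity only the monomial $z_1z_3$ needs checking. For it, \eqref{orth} follows from $\E[z_1^2/(z_1^2+z_2^2)]=\frac12$.

\begin{lemma}\label{wind}
Almost surely, $\big|\cZ-T/\pi-Q+\delta Y/\pi\big|\le1$.
\end{lemma}

\begin{proof}
The process $f$ is smooth and $f(x)$ has a uniformly bounded density. By Bulinskaya's lemma \cite[Chapter 1]{AW}, $f$ and $f'$ almost surely have no common zero. Let $\Theta$ be a continuous argument of $f-if'$ (the Pr\"ufer angle). Then
\[
\Theta'=\frac{f'^2-ff''}{f^2+f'^2}=1-\frac{fu}{f^2+f'^2}=1-\frac{fu}2-\delta\Psi(\xi).
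\]
The zeros of $f$ are the points where $\Theta\in\frac\pi2+\pi\Z$, and $\Theta'=1$ at each of them. So these levels are crossed only upwards, and each at most once. Hence $|\cZ-(\Theta(T)-\Theta(0))/\pi|\le1$.
\end{proof}

We now show that $Y$ is small. Since $\Psi\notin L^2$, we need a separate estimate for nearby points.

\begin{lemma}\label{two}
\begin{enumerate}
\item[(i)] If the operator norm satisfies $\|C(x)\|\le\frac14$, then $|\E[\Psi(\xi(0))\Psi(\xi(x))]|\ll\|C(x)\|^4$.
\item[(ii)] If $0<|x|\le1/\Delta$, then $\E|\Psi(\xi(0))\Psi(\xi(x))|\ll(\delta|x|)^{-2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $C=C(x)$. For $0\le s\le1$ let $\Sigma_s=\left(\begin{smallmatrix}I&sC\\ sC^{\mathsf T}&I\end{smallmatrix}\right)$, so that $\|\Sigma_s^{-1}-I\|\le\frac13$. The density of $\zeta=(\xi(x),\xi(0))$ relative to standard Gaussian measure on $\R^6$ is the value at $s=1$ of
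\[
(\det\Sigma_s)^{-1/2}\exp\big(-\tfrac12\zeta^{\mathsf T}(\Sigma_s^{-1}-I)\zeta\big).
\]
Expand to third order at $s=0$. The Taylor polynomial has degree at most $6$ in $\zeta$, and the remainder is $O(\|C\|^4(1+|\zeta|)^8e^{|\zeta|^2/6})$. A monomial of degree at most $6$ has degree at most $3$ in one of the two groups of variables, so it contributes nothing by \eqref{orth}. The function $(1+|\zeta|)^8e^{|\zeta|^2/6}|\Psi\otimes\Psi|$ is integrable for the standard Gaussian measure. This proves (i).

(ii) Let $X(x)=(f(x),f'(x))$. Then $|\Psi(\xi)|\le|\xi_3|(1+|X|^2)/|X|$. By H\"older's inequality with exponents $6$ and $6/5$,
\begin{equation}\label{holder}
\E|\Psi(\xi(0))\Psi(\xi(x))|\ll\big(\E\big[|X(0)|^{-6/5}|X(x)|^{-6/5}\big]\big)^{5/6}.
\end{equation}
Let $s_1\ge s_2\ge0$ be the singular values of the upper left $2\times2$ block of $C(x)$. After separate orthogonal changes of coordinates, $X(0)=(U_1,U_2)$ and $X(x)=(V_1,V_2)$. Here $(U_1,V_1)$ and $(U_2,V_2)$ are independent pairs of standard Gaussians, with correlations $s_1$ and $s_2$.

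Use $|X(0)|^{-6/5}\le|U_1|^{-2/5}|U_2|^{-4/5}$, and similarly for $X(x)$. Cauchy--Schwarz gives $\E|U_1V_1|^{-2/5}\ll1$. Conditioning on $U_2$ gives $\E|U_2V_2|^{-4/5}\ll(1-s_2^2)^{-2/5}$. So \eqref{holder} is $O((1-s_2^2)^{-1/3})$.

It remains to show that $1-s_2^2\gg\delta^2x^2$. Computing the Hilbert--Schmidt norm of the block from \eqref{cov} gives
\[
2(1-s_2^2)\ge2-s_1^2-s_2^2=\avg_{\mu,\mu'}(1+\omega_\mu\omega_{\mu'})^2\big(1-\cos((\omega_\mu-\omega_{\mu'})x)\big).
\]
Keep only the pairs with $\omega_\mu\omega_{\mu'}\ge0$. Since
\begin{equation}\label{band}
\big||\omega_\mu|-1\big|\le|c_\mu|\le\Delta,
\end{equation}
these pairs satisfy $|(\omega_\mu-\omega_{\mu'})x|\le2$. Their summands are therefore
\[
\gg(\omega_\mu-\omega_{\mu'})^2x^2\ge\tfrac18(c_\mu-c_{\mu'})^2x^2 .
\]
By the symmetry $\mu'\mapsto-\mu'$, these pairs carry at least half of $\avg(c_\mu-c_{\mu'})^2=2\delta^2$. This proves (ii).
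\end{proof}

\begin{prop}\label{Y}
We have $\E Y^2\ll T^2N^{-14/13}\ell^{10}$.
\end{prop}

\begin{proof}
Split each sum \eqref{cov} as $C_{jk}^++C_{jk}^-$, according as $\omega_\mu\ge0$ or $\omega_\mu<0$. Put
\[
B(x)=\sum_{j,k,\pm}|C^\pm_{jk}(x)|\ \ge\ \|C(x)\|.
\]
By Lemma \ref{weights}, $|q_j\overline{q_k}|\ll\ell^2$. After rescaling, Proposition \ref{L4} gives
\begin{equation}\label{B4}
\int_{-T}^TB(x)^4\,dx\ll TN^{-14/13}\ell^9.
\end{equation}
By \eqref{band} and $\avg|q_j\overline{q_k}|\le1$, the derivative of $e^{\mp ix}C_{jk}^\pm(x)$ has modulus at most $\Delta$. Hence $B$ is Lipschitz with constant $18\Delta$.

We have $T\Delta\ge T\delta\gg N$ by Lemma \ref{weights}. So we can divide $[0,T]$ into intervals of a common length $b\in[1/(600\Delta),1/(300\Delta)]$. For each such interval $I$ let $Y_I=\int_I\Psi(\xi(x))\,dx$. By Lemma \ref{two}(ii) and $\delta b\gg1/\ell$,
\begin{equation}\label{block}
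\E\Big(\int_I|\Psi(\xi(x))|\,dx\Big)^2\ll b^2(\delta b)^{-2/3}\ll b^2\ell .
\end{equation}
In particular $Y\in L^2$, and Fubini's theorem applies to $\E[Y_IY_J]$.

We claim that for any two of the intervals,
\[
|\E[Y_IY_J]|\ll\ell\iint_{I\times J}B(x-y)^4\,dx\,dy .
\]
If $B(x-y)\le\frac14$ throughout $I\times J$, this follows from Lemma \ref{two}(i). Otherwise $B(x-y)\ge\frac14-36\Delta b\ge\frac18$ throughout $I\times J$. The claim then follows from \eqref{block} and Cauchy--Schwarz. Summing over $I,J$ and using \eqref{B4} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

The positivity of $\kappa$ and the bounds on $\varrho$ follow from Lemmas \ref{weights} and \ref{rho}.

\emph{The quadratic form.} Expanding $f$ and $u$ and symmetrising gives
\[
Q=\sum_{\mu,\mu'}M_{\mu\mu'}a_\mu\overline{a_{\mu'}},\qquad
M_{\mu\mu'}=\frac T{2\pi N}\cdot\frac{c_\mu+c_{\mu'}}2\cdot\frac1L\int_0^Le(t(\lambda_\mu-\lambda_{\mu'}))\,dt .
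\]
The matrix $M$ is Hermitian, has trace zero, and satisfies $M_{-\mu,-\mu'}=\overline{M_{\mu\mu'}}$. Pass to the $N$ independent real standard Gaussians $\sqrt2\operatorname{Re}a_\mu$ and $\sqrt2\operatorname{Im}a_\mu$, for $\mu\in\cE^+$. This change of variables is unitary, and it turns $M$ into a real symmetric matrix. Hence
\[
Q=\sum_{j=1}^N\gamma_j\eta_j^2=\sum_{j=1}^N\gamma_j(\eta_j^2-1),
\]
where the $\gamma_j$ are the eigenvalues of $M$, the $\eta_j$ are independent standard Gaussians, and $\sum\eta_j^2=\sum|a_\mu|^2$. By \eqref{defs},
\begin{equation}\label{sigma}
\sigma^2:=\Var Q=2\sum_{\mu,\mu'}|M_{\mu\mu'}|^2=(1+\varrho)\,\kappa L^2\frac mN .
\end{equation}
Thus $\sigma\asymp T\delta/\sqrt N$, and $\sigma\gg\sqrt N$ by Lemma \ref{weights}.

By Cauchy--Schwarz and \eqref{L2},
\[
|Q|\le\|f\|_{L^2[0,T]}\|u\|_{L^2[0,T]}\ll\frac{T\Delta\ell}N\sum_\mu|a_\mu|^2 .
\]
So $\max|\gamma_j|\ll T\Delta\ell/N\ll\sigma\ell^2/\sqrt N$. By the Berry--Esseen theorem for independent summands, the Kolmogorov distance from $Q/\sigma$ to the standard normal law is
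\begin{equation}\label{BE}
\ll\sigma^{-3}\sum_j|\gamma_j|^3\ll\ell^2/\sqrt N .
\end{equation}

\emph{The variance.} Put $\epsilon=N^{-1/13}\ell^{10}$. Proposition \ref{Y} gives $\E(\delta Y)^2\ll\epsilon\sigma^2$. The conditional expectation $\E[Q\mid\xi(x)]$ is a polynomial of degree at most $2$ in $\xi(x)$. So \eqref{orth} gives $\E Y=\E[QY]=0$. By Lemma \ref{wind},
\begin{equation}\label{decomp}
\cZ-\E\cZ=Q-\delta Y/\pi+O(1)
\end{equation}
almost surely, with a deterministic bound on the last term. Therefore
\[
\Var\cZ=\sigma^2+O(\epsilon\sigma^2)+O(\sigma)=\sigma^2(1+O(\epsilon)).
\]
With \eqref{sigma}, this proves \eqref{var}.

\emph{The limit law.} By \eqref{decomp} and the variance estimate,
\[
\frac{\cZ-\E\cZ}{\sqrt{\Var\cZ}}=\frac Q\sigma+D,\qquad \E D^2\ll\epsilon .
\]
Chebyshev's inequality gives $\mathbb P(|D|>\epsilon^{1/3})\ll\epsilon^{1/3}$. The normal density is bounded, so by \eqref{BE} the left side of \eqref{clt} is $O(\epsilon^{1/3}+\ell^2/\sqrt N)=O(N^{-1/40})$. \qed

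\section{Proof of Theorem \ref{second}}

\emph{Part (a).} By Lemmas \ref{pairs} and \ref{weights}, the pairs with $\lambda_\mu\ne\lambda_{\mu'}$ contribute $O_\alpha(N^{-1/8}\ell^4)$ to $\varrho$. In every other pair, $\mu'$ is the reflection $\alpha^2\bar\mu$ of $\mu$, and $c_{\mu'}=c_\mu$.

Now $\alpha^2$ is a unit times $v_1/\bar v_1$, and $v_1$ is coprime to $\bar v_1$. So $\alpha^2\bar\mu\in\cE$ if and only if $v_1\mid\mu$. The reflection fixes at most two points of $\cE$. Hence
\begin{equation}\label{rat}
\varrho=\frac1{\kappa N}\sum_{v_1\mid\mu}c_\mu^2+O_\alpha(N^{-1/8}\ell^4),
\end{equation}
and (a) follows from \eqref{var}.

\medskip
\emph{Part (b).} Fix $H\ge1$. Call $m$ \emph{exceptional} if $|\lambda_\mu-\lambda_{\mu'}|\le H$ for some $\mu\ne\mu'$ in $\cE_m$. We show that the exceptional $m$ have relative density zero in $\mathcal S$. Recall Landau's theorem that $|\mathcal S\cap[1,X]|\asymp X/\sqrt{\log X}$.

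By \eqref{chord}, each exceptional $m\le X$ comes from a triple $(v,a,b)$ with $v$ primitive, $|v|^2(a^2+b^2)=4m$, and $b\,y(v)\le H$. For $P=1,2,4,\dots$, let $v_P$ minimise $y(v)$ among the primitive vectors with $P\le|v|<2P$.

In this range, the number of primitive $v\ne\pm v_P$ with $y(v)\le\eta$ is $O(P\eta)$. To see this, note that if such a $v$ exists, then $y(v_P)\le\eta$ as well. The lines spanned by all these vectors make angles $O(\eta/P)$ with $\R\alpha$. Distinct lines make angles at least $1/(4P^2)$ with one another. So there are $O(P\eta)$ lines besides $\R v_P$.

The number of triples in which $v$ is not one of the $\pm v_P$ is therefore
\[
\ll\sum_{P\le2\sqrt X}\ \sum_{b\le2\sqrt X}\frac{PH}b\cdot\frac{\sqrt X}P\ll H\sqrt X\log^2X .
\]
Now let $v=\pm v_P$, and fix a large $P_0$. Since the slope is irrational, $y(v_P)>0$. So $b$ is bounded for $P\le P_0$, and these $P$ give $O_{\alpha,H,P_0}(\sqrt X)$ triples. For $P>P_0$, let $d_P\asymp P^2$ be the odd part of $|v_P|^2$. Then $d_P\mid m$ and $m/d_P\in\mathcal S$. The number of such $m\le X$ is
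\[
\ll\sum_{P_0<P\le X^{1/8}}\frac X{P^2\sqrt{\log X}}+\sum_{P>X^{1/8}}\frac X{P^2}\ll\frac X{P_0^2\sqrt{\log X}}+X^{3/4}.
\]
Letting $X\to\infty$ and then $P_0\to\infty$ proves the density claim.

If $m$ is not exceptional, the $\lambda_\mu$ are $H$-separated. The inequality $(c_\mu+c_{\mu'})^2\le2c_\mu^2+2c_{\mu'}^2$ then gives $\varrho\ll H^{-2}$. Letting $H$ grow slowly with $m$, we get $\varrho\to0$ along a set of relative density one. Along a set of relative density one the points $\mu/R$ also equidistribute on the unit circle \cite{EH}, so that $N\to\infty$ and $\kappa\to\frac12$. Intersect the two sets and apply \eqref{var}.

\medskip
\emph{Part (c).} Let $\alpha$ be as in (a), and take $m=(5|v_1|^2)^k$. By \eqref{param}, the proportion of $\mu\in\cE$ not divisible by $v_1$ is $O_\alpha(1/k)$. Also $\Delta^2/\kappa\ll\ell^2\ll_\alpha\log^2k$. So \eqref{rat} shows that $\varrho\to1$ as $k\to\infty$.

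For $n\ge N_0$, let $\mathcal O_n$ be the set of directions for which some $m$ has $N\ge n$ and $\varrho>1-1/n$. It is open, because $\varrho$ is continuous in $\alpha$ for each such $m$. It is dense, because it contains every rational direction. By Baire's theorem, $\bigcap_n\mathcal O_n$ with the rational directions removed is a dense $G_\delta$ set. Theorem \ref{main} gives (c) for each of its elements. \qed

\end{document}
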